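# The Cauchy problem for half-flat connections and the rigidity of partially flat connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseevsky, Cortés and Devchand constructed all local half-flat connections from prepotentials, on Grassmann manifolds $T^*M=E\otimes H$ with a flat connection on $H$ and admissible torsion. We replace this many-to-one construction by an exact correspondence with free data, for all structures $T^*M=E\otimes S^mH$ and all structure groups. Put $p=\operatorname{rk}E$. Germs of solutions along a non-characteristic submanifold of dimension $pm+1$ are equivalent to *arbitrary* connections on that submanifold. This holds if and only if $p\le2$ or one torsion condition is satisfied. We also treat the remaining equations of their hierarchy. For $k\ge1$, a $k$-partially flat connection is determined by a jet of order $\lfloor (m-1)/k\rfloor-1$, and this order is sharp.

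## 1. Introduction

### 1.1 Setting

Unless stated otherwise, all objects are holomorphic, $M$ is connected, and $G$ is a complex Lie group with Lie algebra $\mathfrak g$. We use matrix notation for $G$.

A *spin $m/2$ Grassmann structure* is an isomorphism $T^*M\cong E\otimes S^mH$ with $\operatorname{rk}E=p$, $\operatorname{rk}H=2$ and $m\ge1$. The bundles $E,H$ need only exist locally, as for any $GL_p\cdot SL_2$-structure. We do not fix connections on them.

The *α-planes* are the subspaces $E^*_x\otimes h^m\subset T_xM$ with $0\ne h\in H_x^*$. Given local frames $e_a$ of $E^*$ and $h_0,h_1$ of $H^*$, put
$$X_a(t)=e_a\otimes(h_0+th_1)^m,\qquad X_a'=\partial_tX_a,\qquad D_t=\langle X_1(t),\dots,X_p(t)\rangle .$$
Evaluation on the $X_a(t)$ identifies covectors with $p$-tuples of polynomials of degree at most $m$.

Let $\Lambda_k$ be the bundle of 2-forms $\omega$ such that $(s-t)^{2k+1}$ divides every $\omega(X_a(s),X_b(t))$. A connection is *$k$-partially flat* if its curvature takes values in $\Lambda_k$. This is the definition of [ACD], because the polynomials divisible by $(s-t)^j$ form the submodule $\bigoplus_{i\ge j}S^{2m-2i}H$ of $S^mH\otimes S^mH$.

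For $k=0$ the condition says that the curvature vanishes on all α-planes, and we call the connection *α-flat*. For $m=1$, α-flat means half-flat.

### 1.2 Previous results

The main theorem of [ACD] (Theorem 5) concerns $m=1$. It assumes a connection $\nabla^E\otimes1+1\otimes\nabla^H$ such that $\nabla^H$ is flat and the torsion is admissible, that is, $T(D,D)\subset D$ for every α-plane $D$. It constructs a half-flat connection from a prepotential $A_{++}$ and an invertible solution $\Phi$ of
$$\partial_{++}\Phi=-A_{++}\Phi,\qquad\partial_0\Phi=0,$$
and every half-flat connection arises locally in this way. Analogous constructions are given there for $m=3$ and $k=0,1$. For $m=2k+1$, the $k$-partially flat connections are shown to be Yang–Mills under a co-closedness assumption.

The strongest subsequent versions I know are due to Devchand, Pontecorvo and Spiro. On hyperkähler manifolds [DPS1] and quaternionic Kähler manifolds [DPS2], they obtain bijections between local gauge classes of instantons and equivalence classes of prepotentials, together with a normalisation of the prepotentials.

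When a twistor space exists, the Ward correspondence describes solutions by holomorphic bundles on it, hence by cocycles modulo coboundaries. See [W1, W2, MS], and [B] for a higher-spin version.

There are also some results on extension from submanifolds.

- Takasaki [T] treated the initial value problem on flat $\mathbb C^4$.
- Feix [F] extended analytic connections with curvature of type $(1,1)$ from a Kähler manifold to its hyperkähler thickening.
- Marchiafava, Ornea and Pantilie [MOP] studied generic submanifolds of quaternionic manifolds and reconstructed the ambient germ from the induced structure.

### 1.3 New results

Consider the following condition, which is independent of the frames (§2).

> **(T)** At each point of $M$ and for each $t$, there are numbers $f_1,\dots,f_p$ such that $[X_a,X_b]+f_aX_b'-f_bX_a'\in D_t$ for all $a,b$.

It holds whenever some connection $\nabla^E\otimes1+1\otimes\nabla^{S^mH}$ has admissible torsion, *whether or not $\nabla^H$ is flat*. Indeed, write $\nabla^H(h_0+th_1)\equiv\gamma\,h_1$ modulo $h_0+th_1$. Then $\nabla_{X_a}X_b\equiv\gamma(X_a)X_b'$ modulo $D_t$, so $f_a=-\gamma(X_a)$ works.

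A submanifold $\Sigma$ is *non-characteristic* if $T_x\Sigma+D=T_xM$ for every $x\in\Sigma$ and every α-plane $D$ at $x$. A connection on $\Sigma$ is *tangentially α-flat* if its curvature vanishes on all the spaces $T_x\Sigma\cap D$.

A *Cauchy submanifold* is a non-characteristic submanifold of dimension $pm+1$, that is, of codimension $p-1$. Cauchy submanifolds pass through every point (Lemma 1). On them the spaces $T_x\Sigma\cap D$ are lines, so every connection is tangentially α-flat.

**Theorem A.** *Let $\Sigma$ be a non-characteristic submanifold of a spin $m/2$ Grassmann manifold $M$.*

*(a) Given two α-flat $G$-connections near $\Sigma$, every isomorphism between their restrictions to $\Sigma$ extends to a unique germ of isomorphism along $\Sigma$.*

*(b) Suppose that $p\le2$ or that (T) holds. Then every tangentially α-flat connection on a principal $G$-bundle over $\Sigma$ extends to an α-flat connection near $\Sigma$. In particular, if $\Sigma$ is Cauchy, restriction is an equivalence of groupoids*
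$$\{\text{germs along }\Sigma\text{ of α-flat }G\text{-connections}\}\ \simeq\ \{\text{all }G\text{-connections on }\Sigma\}.$$

*(c) Conversely, let $p\ge3$. Suppose that for one $G$ with $\dim G>0$, one Cauchy submanifold $\Sigma$ and one point $o\in\Sigma$, every germ at $o$ of a $G$-connection on $\Sigma$ extends to an α-flat germ. Then (T) holds on all of $M$.*

*The same statements hold in the real-analytic category, for real Lie groups $G$. There the structure is given on $T^*M\otimes\mathbb C$, its family of α-planes is assumed stable under conjugation, and the definitions refer to $T\Sigma\otimes\mathbb C$.*

A *framed germ* at $o$ is a germ of connection together with a point of the fibre over $o$.

**Corollary 1 (free data without redundancy).** *Suppose that $p\le2$ or that (T) holds. Let $y^1,\dots,y^{pm+1}$ be coordinates centred at $o$ on a Cauchy submanifold. Isomorphism classes of framed α-flat germs at $o$ correspond bijectively to families of arbitrary $\mathfrak g$-valued germs*
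$$\phi_{ij}(y^1,\dots,y^j),\qquad 1\le i<j\le pm+1 .$$
*The corresponding connection restricts to $\sum_{i<j}y^j\phi_{ij}\,dy^i$. A change of frame acts by a constant adjoint transformation.*

**Corollary 2 (instantons).** *Let $M^{4n}$ be a real-analytic quaternionic manifold. Let $\Sigma^{2n+1}$ be an analytic submanifold with $T\Sigma+J\,T\Sigma=TM|_\Sigma$ for every complex structure $J$ in the quaternionic structure. Every analytic connection on $\Sigma$ extends to an instanton near $\Sigma$, whose germ is unique up to a unique isomorphism that is the identity on $\Sigma$. If $M$ is quaternionic Kähler or hyperkähler, the extension is a Yang–Mills connection.*

Now let $k\ge1$. We assume $m\ge2k+1$, since otherwise $\Lambda_k=0$. Put $\delta=\lfloor(m-1)/k\rfloor$. For $r\ge2$, put $\nu=m-kr-1$ and
$$z_r=\sum_{j=0}^{r-2}(-1)^j\binom{(k+1)r-1}{r-2-j}\left[\binom{kr+j}{j}\sigma_r(\nu-j)-\binom{kr+j-1}{j-1}\sigma_r(\nu-j-k)\right].\tag{1}$$
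Here $\sigma_r(l)=\binom{p(l+1)+r-1}{r}$ for $l\ge0$, $\sigma_r(l)=0$ for $l<0$, and $\binom{\cdot}{-1}=0$. The *flat model* is $\mathbb C^p\otimes S^m\mathbb C^2$ with its constant structure.

**Theorem B.** *Let $k\ge1$ and $m\ge 2k+1$.*

*(a) On any spin $m/2$ Grassmann manifold, two $k$-partially flat potentials with the same $(\delta-1)$-jet at $o$ are gauge equivalent near $o$. Framed germs are distinguished by $\dim\mathfrak g\cdot\sum_{r=2}^{\delta}z_r$ linear functions of their Taylor coefficients in radial gauge.*

*(b) Both bounds are attained on the flat model with $G=\mathbb C$.*

*(c) On the flat model with $m\le3k$, every $k$-partially flat connection is locally gauge equivalent to $\frac12\sum F_{ij}x^idx^j$, where the $F_{ij}\in\mathfrak g$ are constant and commute. This includes all the Yang–Mills cases $m=2k+1\ge3$ of [ACD].*

Compared with [ACD, DPS1, DPS2], Theorem A covers all spins under a necessary and sufficient hypothesis. Its data are unconstrained, it accounts for all isomorphisms, and it is global along $\Sigma$. For $p=2$, existence is simply the Cauchy–Kovalevskaya theorem. The substance is the overdetermined case $p\ge3$. There the proof uses Ward's splitting argument and the idea, present in [MOP], that a generic submanifold sees the whole twistor space.

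Theorem B rests on the computation of a family of Koszul modules (Proposition 5). For $p=k=1$ these are the Weyman modules, computed by Aprodu, Farkas, Papadima, Raicu and Weyman [AFPRW]. Once finite length is known, their general theorem gives vanishing for $r\ge p(m+1)-1$. We find the exact range $r\ge m/k$, which is independent of $p$, and all the dimensions.

## 2. Linear algebra and the torsion condition

Fix a point of $M$ and let $V$ be the tangent space there.

**Lemma 1.** *(a) Non-characteristic subspaces of $V$ have codimension at most $p-1$. Those of codimension $p-1$ form a nonempty Zariski-open subset of the Grassmannian.*

*(b) If $S$ is non-characteristic, the spaces $S\cap D_t$, $t\in\mathbb P^1$, span $S$.*

*(c) If $S$ is non-characteristic, the restriction map $\Lambda_0\to\wedge^2S^*$ is injective. It is bijective if $\operatorname{codim}S=p-1$.*

*Proof.* Let $\xi_1,\dots,\xi_c$ be a basis of the annihilator of $S$. Then $S$ is non-characteristic exactly when the $\xi_i|_{D_t}$ are independent for all $t\in\mathbb P^1$.

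(a) Clearly $c\le p$. If $c=p$, their determinant is a nowhere vanishing section of $\mathcal O(pm)$, which is impossible. Openness follows from the completeness of $\mathbb P^1$. If $e^1,\dots,e^p$ is a basis of $E$, the covectors $\xi_i=e^i+t^me^{i+1}$, $1\le i<p$, are independent for every $t$, including $\infty$.

For (b) and (c) we use the following observation. Suppose $\eta\in V^*$ satisfies $\eta|_{D_t}=\sum c_i(t)\xi_i|_{D_t}$ for all $t$. The $c_i$ are then holomorphic on $\mathbb P^1$, hence constant. Since the $D_t$ span $V$, it follows that $\eta=\sum c_i\xi_i$.

(b) The observation applies to any $\eta$ that annihilates all $S\cap D_t$. Such an $\eta$ therefore annihilates $S$.

(c) If $\omega\in\Lambda_0$ vanishes on $S$, write $\omega=\sum\xi_i\wedge\eta_i$. Cartan's lemma on $D_t$ gives $\eta_i|_{D_t}=\sum c_{ij}(t)\xi_j|_{D_t}$ with $c_{ij}=c_{ji}$. By the observation, $\eta_i=\sum c_{ij}\xi_j$ with constant coefficients, so $\omega=0$.

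Division by $s-t$ identifies $\Lambda_0$ with $S^2(\mathbb C^p\otimes S^{m-1}\mathbb C^2)$. Hence $\dim\Lambda_0=\binom{pm+1}{2}$, which equals $\dim\wedge^2S^*$ when $c=p-1$. ∎

This dimension count also shows that $pm+1$ is optimal. On a submanifold of larger dimension, not every connection can be the restriction of an α-flat one.

Let $\pi:Y=\mathbb P(H^*)\to M$ be the bundle of α-planes. Let $\widehat{\mathcal D}\subset TY$ be the preimage under $d\pi$ of the tautological α-plane. Locally it is spanned by the $X_a(t)$ and $\partial_t$.

The Levi form $\wedge^2\widehat{\mathcal D}\to TY/\widehat{\mathcal D}$, evaluated on $X_a+f_a\partial_t$ and $X_b+f_b\partial_t$, is the expression in (T). So (T) says that at each point the Levi form vanishes on some complement of the vertical line. This is independent of the frames.

The $X'_a$ are independent modulo $D_t$. For $p\ge2$, the linear map $(f_a)\mapsto(f_aX'_b-f_bX'_a \bmod D_t)$ is therefore injective. This has two consequences.

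- The set where (T) holds is an analytic subset of $Y$. So (T) holds everywhere if it holds on a nonempty open set.
- If (T) holds, the $f_a$ are unique and holomorphic. The fields $L_a=X_a+f_a\partial_t$ then span a globally defined subbundle $\mathcal D\subset TY$.

**Lemma 2.** *If $p\ge3$ and (T) holds, then $\mathcal D$ is integrable.*

*Proof.* By (T), $[L_a,L_b]\equiv\rho_{ab}\partial_t$ modulo $\mathcal D$, for some functions $\rho_{ab}$. Modulo $\widehat{\mathcal D}$, the Jacobi identity reads
$$\rho_{ab}X'_c+\rho_{bc}X'_a+\rho_{ca}X'_b\equiv0 .$$
Taking $a,b,c$ distinct gives $\rho_{ab}=0$. ∎

For $m=1$ this is the familiar integrability of the twistor distribution; compare [S].

## 3. Proof of Theorem A

Choose coordinates $(y,w)$ centred at $o\in\Sigma$ with $\Sigma=\{w=0\}$. Near $o$, all slices $w=\text{const}$ are non-characteristic. Put $R=\sum w^i\partial_{w^i}$.

Given a connection, parallel transport along the rays $s\mapsto(y,sw)$ extends any trivialisation over $\Sigma$ to one in which the potential satisfies $A(R)=0$. We call this *normal gauge*.

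### 3.1 Local uniqueness

**Proposition 3.** *Two α-flat potentials $A,A'$ in normal gauge with the same pull-back to $\Sigma$ coincide near $o$.*

*Proof.* Put $B=A-A'$, and let $I$ be the ideal generated by the $w^i$. The $dy$-coefficients of $B$ lie in $I$ by hypothesis. The $dw$-coefficients lie in $I$ because $B(R)=0$.

Suppose all coefficients of $B$ lie in $I^l$, with $l\ge1$. The curvatures satisfy
$$F-F'=dB+[A'\wedge B]+\tfrac12[B\wedge B].\tag{2}$$
The $dy\wedge dy$-coefficients of (2) involve no $w$-derivatives, so they lie in $I^l$. By Lemma 1(c), applied to the slices, all coefficients of a section of $\Lambda_0$ are holomorphic linear combinations of its $dy\wedge dy$-coefficients. Hence all coefficients of $F-F'$ lie in $I^l$.

In normal gauge $\mathcal L_RB=\iota_R(F-F')$, so $\mathcal L_RB$ has coefficients in $I^{l+1}$. On terms of degree $l$ in $w$, the operator $\mathcal L_R$ multiplies $dy$-coefficients by $l$ and $dw$-coefficients by $l+1$. Thus $B$ has coefficients in $I^{l+1}$. By induction $B=0$. ∎

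### 3.2 Local existence

We need a standard fact: *a holomorphic $G$-bundle on $U\times\mathbb P^1$ that is trivial on $\{o\}\times\mathbb P^1$ becomes trivial after shrinking $U$ around $o$.*

Here is a proof. Take $U$ to be a polydisc. By Grauert's Oka principle the bundle is trivial over $|t|<2$ and over $|t|>\frac12$. We may arrange that the transition function satisfies $g(o,\cdot)=1$. Split the Banach Lie algebra of absolutely convergent $\mathfrak g$-valued Fourier series into its nonnegative and negative parts. The map $(u_+,u_-)\mapsto\log(e^{u_+}e^{u_-})$ has invertible differential at $0$. So $g(x,\cdot)=e^{u_+(x)}e^{u_-(x)}$ for $x$ near $o$, holomorphically in $x$. This trivialises the bundle.

**Proposition 4.** *Suppose that $p\le2$ or that (T) holds. Every tangentially α-flat potential $\beta$ on $(\Sigma,o)$ is the pull-back of an α-flat potential on $(M,o)$.*

*Proof.* There is nothing to prove if $\Sigma$ is open. By Lemma 1(a), this covers $p=1$.

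Let $p=2$ and let $\Sigma$ be a hypersurface. By Lemma 1(c), $\Lambda_0$ is defined by equations
$$\omega(\partial_w,\partial_{y^i})=\sum_{j<l}c_i^{jl}(y,w)\,\omega(\partial_{y^j},\partial_{y^l}).$$
For $A=\sum A_idy^i$, the problem becomes
$$\partial_wA_i=\sum_{j<l}c_i^{jl}\big(\partial_jA_l-\partial_lA_j+[A_j,A_l]\big),\qquad A|_{w=0}=\beta .$$
The Cauchy–Kovalevskaya theorem solves it.

Now let $p\ge3$. Work over a small neighbourhood $U$ of $o$, so that $Y=U\times\mathbb P^1$, and put $Y_\Sigma=\pi^{-1}(\Sigma)$.

*Step 1: extension of first integrals.* Since $\Sigma$ is non-characteristic, $Y_\Sigma$ is transverse to the foliation $\mathcal D$. Hence $\mathcal K=\mathcal D\cap TY_\Sigma$ is a foliation of $Y_\Sigma$, and $d\pi$ maps $\mathcal K_{(x,t)}$ isomorphically onto $T_x\Sigma\cap D_t$.

A local submersion defining $\mathcal D$ restricts to a submersion defining $\mathcal K$, with the same target. Therefore every germ of a map on $Y_\Sigma$ that is constant along $\mathcal K$ extends uniquely to a germ on $Y$ that is constant along $\mathcal D$.

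*Step 2: a cocycle.* By hypothesis, $\pi^*\beta$ is flat along $\mathcal K$. So we can cover $\mathbb P^1$ by finitely many discs $\Delta_i$ and find $G$-valued maps $g_i$, defined near $\{o\}\times\overline{\Delta}_i$ in $Y_\Sigma$, with
$$dg_i\,g_i^{-1}=-\pi^*\beta\quad\text{on }\mathcal K .$$
The maps $g_i^{-1}g_j$ are constant along $\mathcal K$. Extend them by Step 1. By uniqueness of the extensions and compactness, after shrinking $U$ we obtain a cocycle $g_{ij}$ for the cover $\{U\times\Delta_i\}$ that is constant along $\mathcal D$.

*Step 3: splitting.* The $g_i$ trivialise this cocycle over $\{o\}\times\mathbb P^1$. After shrinking $U$, we therefore have $g_{ij}=\psi_i^{-1}\psi_j$ with $\psi_i:U\times\Delta_i\to G$.

On $Y_\Sigma$ the maps $g_i\psi_i^{-1}$ agree on overlaps. Holomorphic maps $\mathbb P^1\to G$ are constant, since $\mathbb P^1$ has no nonzero holomorphic 1-forms. So $g_i\psi_i^{-1}=c(y)$. Replacing $\psi_i$ by $c(y)\psi_i$, we may assume that $\psi_i=g_i$ on $Y_\Sigma$.

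*Step 4: the connection.* Since $g_{ij}$ is constant along $\mathcal D$, the forms $-d\psi_i\,\psi_i^{-1}|_{\mathcal D}$ patch to a section $\theta$ of $\mathcal D^*\otimes\mathfrak g$. On $\{x\}\times\mathbb P^1$ we have $\mathcal D^*\cong E_x\otimes\mathcal O(m)$, and the space of sections of this bundle is $T^*_xM$. Thus $\theta=\pi^*A|_{\mathcal D}$ for a unique holomorphic potential $A$ on $U$.

The $\psi_i$ are parallel frames for $\pi^*A$ along the leaves of $\mathcal D$. Hence the curvature of $A$ vanishes on every α-plane. Finally, $\pi^*A=\pi^*\beta$ on $\mathcal K$. By Lemma 1(b), $A$ pulls back to $\beta$. ∎

For a Cauchy submanifold, $\mathcal K$ has rank one. Once the foliation is known, the construction thus consists of a linear ordinary differential equation and a Birkhoff factorisation.

In the real-analytic case, complexify $M$, $\Sigma$, $\mathfrak g$ and $\beta$, and use any complex group with Lie algebra $\mathfrak g\otimes\mathbb C$. Put the resulting solution in normal gauge with respect to real coordinates. Its conjugate solves the same problem, so the solution is real by Proposition 3. The rest of §3 applies in both categories.

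### 3.3 Parts (a) and (b)

Shrink $M$ so that $\Sigma$ is closed.

For (a), choose local trivialisations over $\Sigma$ that correspond under the given isomorphism, and extend them to normal gauges. By Proposition 3 the isomorphism extends near each point of $\Sigma$. The extension is unique, because it is parallel. We obtain a section over $\Sigma$ of the sheaf of connection-preserving isomorphisms. A section of a sheaf over a closed subset of a paracompact space extends to a neighbourhood. This proves (a).

For (b), Proposition 4 gives extensions on open sets $U_i$ covering $\Sigma$. We may assume that these form a locally finite cover of $M$. Choose an open cover $\{V_i\}$ with $\overline V_i\subset U_i$.

By (a), the identifications over $\Sigma\cap U_i\cap U_j$ extend to isomorphisms $\varphi_{ij}$ near that set. They satisfy the cocycle identity near $\Sigma\cap U_i\cap U_j\cap U_l$. Let $\Omega$ be the set of points $x$ such that, whenever $x\in\overline V_i\cap\overline V_j\cap\overline V_l$, the corresponding isomorphisms are defined and satisfy the cocycle identity near $x$. Then $\Omega$ contains $\Sigma$, and it is open by local finiteness. The extensions over the sets $V_i\cap\Omega$ glue. ∎

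### 3.4 Part (c)

A connection on $\Sigma$ can have any curvature at $o$. By the hypothesis and Lemma 1(c), there are therefore finitely many α-flat germs whose scalar curvature components span $\Lambda_0$ at $o$. They then span $\Lambda_0$ at all nearby points $x$.

Fix $t$. For an α-flat connection, $F(X_a,X_b)$ vanishes identically, so the Bianchi identity gives $\sum_{\rm cyc}F([X_a,X_b],X_c)=0$. Consequently
$$\sum_{\rm cyc}\omega([X_a,X_b],X_c)=0\qquad\text{for all }\omega\in\Lambda_0|_x.\tag{3}$$

Replacing $h_0$ by $h_0+th_1$, we may assume $t=0$. Write $X_a(s)=\sum_is^iX_{a,i}$, and let $\theta^{a,i}$ be the dual coframe. Put $\varepsilon^a=\theta^{a,0}|_{D_0}$. Define $\tau^{c,i}\in\wedge^2D_0^*$ by
$$\tau^{c,i}_{ab}=\theta^{c,i}([X_{a,0},X_{b,0}]).$$

For $2\le i\le m$, the form $\theta^{c,i}\wedge\theta^{d,0}-\theta^{c,i-1}\wedge\theta^{d,1}$ belongs to $\Lambda_0$. Equation (3) gives $\tau^{c,i}\wedge\varepsilon^d=0$ for all $d$. Since $p\ge3$, it follows that $\tau^{c,i}=0$.

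The form $\theta^{c,1}\wedge\theta^{d,0}+\theta^{d,1}\wedge\theta^{c,0}$ also belongs to $\Lambda_0$. It gives
$$\tau^{c,1}\wedge\varepsilon^d+\tau^{d,1}\wedge\varepsilon^c=0 .$$
Taking $c=d$ shows that $\tau^{c,1}_{ab}=0$ for $c\notin\{a,b\}$. Evaluating on $X_a,X_c,X_d$ with distinct indices shows that $\tau^{c,1}_{ac}=\tau^{d,1}_{ad}$ (no summation). Call this common value $-f_a$. Then
$$[X_a,X_b]\equiv-f_aX'_b+f_bX'_a\pmod{D_0}.$$
So (T) holds near $o$, and hence everywhere by §2. ∎

### 3.5 The corollaries

For Corollary 1, transport the frame from $o$ along the $y^1$-axis, then in the $y^2$-direction, and so on. This gives the unique trivialisation over $\Sigma$ that extends the frame and in which the potential $\sum\beta_idy^i$ satisfies
$$\beta_i(y^1,\dots,y^i,0,\dots,0)=0\quad\text{for all }i.$$
These conditions hold exactly when $\beta_i=\sum_{j>i}y^j\phi_{ij}(y^1,\dots,y^j)$, and the $\phi_{ij}$ are then unique. Now apply Theorem A.

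For Corollary 2, take $m=1$ and $p=2n$. The α-planes are the spaces $T_J^{0,1}$. So the α-flat connections are the instantons, and the hypothesis says that $\Sigma$ is Cauchy. A torsion-free quaternionic connection gives (T). The Yang–Mills assertion is [ACD, Proposition 1]. Such submanifolds $\Sigma$ exist through every point, because real points are Zariski dense in the Grassmannian of Lemma 1(a). ∎

## 4. The symbol of the $k$-partial flatness equations

Let $k\ge1$ and $V=T_oM$. For $r\ge2$, let $Z_r$ be the space of closed 2-forms on $V$ that take values in $\Lambda_k|_o$ and have homogeneous polynomial coefficients of degree $r-2$. It is dual to the degree $r-2$ part of the Koszul module $W(V,\Lambda_k^\perp)$.

**Proposition 5.** *We have $\dim Z_r=z_r$. Moreover, $Z_r\ne0$ if and only if $m\ge kr+1$.*

We realise $Z_r$ by sections of a vector bundle on $(\mathbb P^1)^r$ and resolve that bundle. The use of an exact Koszul-type complex together with cohomology vanishing follows the strategy of [AFPRW], who work on a Grassmannian.

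*Proof.* Let $P_l$ be the space of polynomials in one variable of degree at most $l$. On $\Pi=(\mathbb P^1)^r$, with coordinates $t_1,\dots,t_r$, write $\mathcal O(l)=\mathcal O(l,\dots,l)$. Then $H^0(\mathcal O(l))=P_l^{\otimes r}$, which is zero for $l<0$. By the Künneth formula,
$$H^i(\Pi,\mathcal O(l))=0\qquad\text{for }0<i<r\text{ and all }l\in\mathbb Z.\tag{4}$$

*Step 1: polarisation.* A 1-form on $V$ with homogeneous coefficients of degree $r-1$ is a tensor
$$B\in(V^*)^{\otimes r}=E_o^{\otimes r}\otimes P_m^{\otimes r}$$
that is symmetric in its last $r-1$ arguments. Put
$$B_i(v_1,\dots,v_r)=B(v_i,v_1,\dots,\widehat{v_i},\dots,v_r).$$
This identifies such 1-forms with the $\mathfrak S_r$-invariant tuples $(B_1,\dots,B_r)$. The polarisation of $dB$ is $(r-1)(B_2-B_1)$. So $B$ is closed exactly when all $B_i$ are equal, and $dB\in Z_r$ exactly when $(t_i-t_j)^{2k+1}$ divides $B_i-B_j$ for all $i\ne j$.

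Define
$$N=\big\{(b_1,\dots,b_r)\in(P_m^{\otimes r})^{\oplus r}:\ (t_i-t_j)^{2k+1}\mid b_i-b_j\big\}\big/\{(b,\dots,b)\}.$$
The Poincaré lemma and the exactness of taking invariants give
$$Z_r\cong(E_o^{\otimes r}\otimes N)^{\mathfrak S_r}.\tag{5}$$

*Step 2: a vector bundle.* The polynomial $q(z)=\prod_i(z-t_i)$ defines a nowhere vanishing section of $P_r\otimes\mathcal O(1)$. Put $W_0=P_{kr}$ and $W_1=P_{(k+1)r-2}$, and consider
$$0\to\mathcal O\xrightarrow{\ q^k\ }W_0\otimes\mathcal O(k)\xrightarrow{\ u\,\mapsto\, qu'-kq'u\ }W_1\otimes\mathcal O(k+1)\to\mathcal Q\to0,\tag{6}$$
where $\mathcal Q$ is the cokernel. The middle map is well defined because the coefficient of $z^{(k+1)r-1}$ cancels.

Since $qu'-kq'u=q^{k+1}(u/q^k)'$, the kernel of this map in every fibre is spanned by $q^k$. Hence (6) is an exact sequence of $\mathfrak S_r$-equivariant vector bundles, and
$$\operatorname{rk}\mathcal Q=r-1,\qquad\det\mathcal Q=\mathcal O\big((2k+1)(r-1)\big).$$

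*Step 3: an equivariant isomorphism $N\cong H^0(\Pi,\mathcal Q^*(m))$.* Regard an element $v$ of a fibre of $W_1\otimes\mathcal O(k+1)$ as the meromorphic form $\eta=v\,dz/q^{k+1}$. These are all the forms on $\mathbb P^1$ with polar divisor at most $(k+1)\sum[t_i]$. The middle map of (6) becomes the exterior derivative on functions with polar divisor at most $k\sum[t_i]$.

A form on $\mathbb P^1$ without residues is exact. So on the set $\Pi^\circ$ where the $t_i$ are distinct, residues identify $\mathcal Q$ with $\{c\in\mathbb C^r:\sum c_i=0\}$. Sections of $\mathcal Q^*(m)$ over $\Pi^\circ$ are therefore the functionals
$$\lambda(\eta)=\sum_ib_i\operatorname{Res}_{t_i}\eta,$$
where the $b_i$ are sections of $\mathcal O(m)$ over $\Pi^\circ$, determined up to a common summand.

By Hartogs' theorem, it suffices to study the extension of $\lambda$ at a general point of each diagonal. Take a point where $t_1=t_2$, all coordinates are finite, and no other two coincide. Normalise $b_2=0$.

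For a holomorphic local section $\eta$, the residues at $t_i$ with $i\ge3$ are holomorphic. The residue
$$\operatorname{Res}_{t_1}\eta=\frac1{k!}\,\partial_z^k\Big(v\prod_{j\ne1}(z-t_j)^{-k-1}\Big)\Big|_{z=t_1}$$
has a pole of order at most $2k+1$ along $t_1=t_2$. So $\lambda$ extends if all $b_i$ extend and $(t_1-t_2)^{2k+1}$ divides $b_1$.

Conversely, suppose $\lambda$ extends. Evaluate it on the holomorphic sections
$$\frac{dz}{z-t_i}-\frac{dz}{z-t_2}\qquad\text{and}\qquad\frac{dz}{(z-t_1)^{k+1}(z-t_2)^{k+1}} .$$
The values are $b_i$ and $(-1)^k\binom{2k}{k}b_1(t_1-t_2)^{-2k-1}$, so these are holomorphic. This proves the isomorphism. It is equivariant because permuting the $t_i$ permutes the residues.

*Step 4: a resolution.* Put $\mathcal B=(W_0\otimes\mathcal O(k))/\mathcal O$. This is a subbundle of $W_1\otimes\mathcal O(k+1)$ with quotient $\mathcal Q$. We have $\mathcal Q^*=\wedge^{r-2}\mathcal Q\otimes(\det\mathcal Q)^{-1}$. The standard Koszul resolution of an exterior power of a quotient bundle therefore gives an exact sequence
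$$0\to C_{r-2}\to\dots\to C_0\to\mathcal Q^*(m)\to0,\tag{7}$$
where
$$C_j=\wedge^{r-2-j}W_1\otimes S^j\mathcal B\otimes\mathcal O\big(\nu-(k+1)j\big).$$
Here we used $(k+1)(r-2)+m-(2k+1)(r-1)=\nu$.

By the definition of $\mathcal B$ there are also exact sequences, with $S^{-1}=0$,
$$0\to\wedge^{r-2-j}W_1\otimes S^{j-1}W_0\otimes\mathcal O(\nu-j-k)\to\wedge^{r-2-j}W_1\otimes S^jW_0\otimes\mathcal O(\nu-j)\to C_j\to0 .\tag{8}$$
By (4), these remain exact on global sections, and $H^i(C_j)=0$ for $1\le i\le r-2$.

Let $K_j$ be the kernel of the map leaving $C_j$ in (7), so that $K_{r-2}=0$. The sequences $0\to K_{j+1}\to C_{j+1}\to K_j\to0$ give injections
$$H^1(K_j)\hookrightarrow H^2(K_{j+1})\hookrightarrow\dots\hookrightarrow H^{r-1-j}(K_{r-2})=0 .$$
Hence (7) also remains exact on global sections.

Now tensor with $E_o^{\otimes r}$ and take $\mathfrak S_r$-invariants. The group acts trivially on $W_0$ and $W_1$, and
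$$\big(E_o^{\otimes r}\otimes H^0(\mathcal O(l))\big)^{\mathfrak S_r}=S^r(E_o\otimes P_l)$$
has dimension $\sigma_r(l)$. Together with (5) and Step 3, this shows that $\dim Z_r$ is given by (1). If $m\le kr$, then $\nu<0$ and every term vanishes.

*Step 5: nonvanishing.* Let $m\ge kr+1$. We use the integrals
$$b_i=\int_0^{t_i}q(z)^k\,dz,$$
known from the theory of quasi-invariants [BM, SY]. They have total degree $kr+1\le m$ and form an $\mathfrak S_r$-invariant tuple.

The substitution $z=t_j+s(t_i-t_j)$ shows that $(t_i-t_j)^{2k+1}$ divides $b_i-b_j$. This difference is nonzero, as one sees by taking all roots real and distinct, with $t_i,t_j$ adjacent. Tensoring with $e^{\otimes r}$, for any nonzero $e\in E_o$, gives a nonzero element of (5). ∎

## 5. Proof of Theorem B

Choose coordinates $x$ centred at $o$, and now let $R=\sum x^i\partial_{x^i}$. Each framed germ has a unique potential in radial gauge $A(R)=0$. Write $A=\sum_{r\ge2}A_{r-1}$, where $A_{r-1}$ has homogeneous coefficients of degree $r-1$. Cartan's formula gives
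$$rA_{r-1}=\iota_R\,dA_{r-1}.\tag{9}$$

(a) Let $A\ne A'$ be $k$-partially flat potentials in radial gauge. Let $B_{r-1}$ be the lowest nonzero term of $B=A-A'$. By (9), $dB_{r-1}\neq0$, and by (2) it is the leading term of $F-F'$.

The leading term of a section of a subbundle takes values in the fibre at $o$. Hence
$$0\ne dB_{r-1}\in Z_r\otimes\mathfrak g .$$
Proposition 5 gives $r\le\delta$.

Choose linear projections $\mathrm{pr}_r$ from the homogeneous 2-forms onto $Z_r$. We have shown that the map
$$A\longmapsto(\mathrm{pr}_r\,dA_{r-1})_{2\le r\le\delta}\in\bigoplus_{r=2}^\delta Z_r\otimes\mathfrak g\tag{10}$$
is injective on solutions in radial gauge.

An arbitrary potential $A$ is put in radial gauge by the solution of $Rg=-A(R)g$ with $g(o)=1$. The $\delta$-jet of $g$ depends only on the $(\delta-1)$-jet of $A$. The same is therefore true of the $(\delta-1)$-jet of the transformed potential. This proves (a).

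(b) On the flat model with $G=\mathbb C$, take any $\omega_r\in Z_r$. The potential $\sum_r\frac1r\iota_R\omega_r$ is in radial gauge and has curvature $\sum_r\omega_r$. So (10) is bijective. A nonzero $\omega_\delta\in Z_\delta$ gives a non-flat solution whose $(\delta-2)$-jet vanishes. The jet order therefore cannot be lowered.

(c) On the flat model, the covariant derivative $\nabla F$ at any point lies in $V^*\otimes\Lambda_k\otimes\mathfrak g$. Its alternation vanishes by the Bianchi identity. So it lies in $Z_3\otimes\mathfrak g$, which is zero when $m\le3k$.

Thus $F$ is parallel, and $[F_{ij},F_{i'j'}]=[\nabla_i,\nabla_j]F_{i'j'}=0$. In radial gauge $F$ is constant along rays, hence constant. Then $\mathcal L_RA=\iota_RF$ gives $A=\frac12\iota_RF$. ∎

## 6. Two remarks on prepotentials

We use the notation of [ACD]. Neither remark is needed for the proofs above.

**Prepotentials are not entirely free.** Theorem 4 of [ACD] asserts that an invertible $\Phi$ exists for every $A_{++}$. This needs an additional hypothesis. Let $\mathcal U\in SL_2(\mathbb C)$ be the matrix of harmonic variables, and take
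$$A_{++}=-\mathcal U\begin{pmatrix}0&1\\0&0\end{pmatrix}\mathcal U^{-1}.$$
This is an analytic prepotential of charge 2. For any solution $\Phi$, the first row of $\mathcal U^{-1}\Phi$ is annihilated by $\partial_{++}$ and has charge $-1$. Its entries are thus holomorphic functions of $u_+\in\mathbb C^2\setminus\{0\}$, homogeneous of degree $-1$. They vanish, so $\Phi$ is not invertible.

No such obstruction arises in Theorem A, because the cocycle is trivial over $\Sigma$ by construction.

**The case $m=3$, $k=1$.** Section 5.3.2 of [ACD] describes 1-partially flat connections by arbitrary analytic prepotentials. By Theorem B these connections have no functional freedom. In the analytic frame used there, the equation $F(\partial_{--},X^e_{+++})=0$ reads $X^e_{+++}A_{--}=0$. This is a further constraint on the prepotential, and it must be added to that construction.

## References

[ACD] D. V. Alekseevsky, V. Cortés, C. Devchand, *Yang–Mills connections over manifolds with Grassmann structure*, arXiv:math/0209124. Numbering refers to the arXiv text.

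[AFPRW] M. Aprodu, G. Farkas, Ş. Papadima, C. Raicu, J. Weyman, *Topological invariants of groups and Koszul modules*, arXiv:1806.01702, Theorems 3.1 and 3.2.

[B] R. Bielawski, *Manifolds with an SU(2)-action on the tangent bundle*, arXiv:math/0309301.

[BM] J. Bandlow, G. Musiker, *A new characterization for the $m$-quasiinvariants of $S_n$ and explicit basis for two row hook shapes*, J. Combin. Theory Ser. A 115 (2008).

[DPS1] C. Devchand, M. Pontecorvo, A. Spiro, *Instantons on hyperkähler manifolds*, arXiv:1812.06498.

[DPS2] C. Devchand, M. Pontecorvo, A. Spiro, *Hyperkähler cones and instantons on quaternionic Kähler manifolds*, arXiv:2002.00933.

[F] B. Feix, *Hypercomplex manifolds and hyperholomorphic bundles*, Math. Proc. Cambridge Philos. Soc. 133 (2002).

[MOP] S. Marchiafava, L. Ornea, R. Pantilie, *Twistor theory for CR quaternionic manifolds and related structures*, arXiv:0905.1455.

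[MS] M. Mamone Capria, S. M. Salamon, *Yang–Mills fields on quaternionic spaces*, Nonlinearity 1 (1988), 517–530.

[S] S. M. Salamon, *Differential geometry of quaternionic manifolds*, Ann. Sci. École Norm. Sup. 19 (1986), 31–55.

[SY] D. Suyama, M. Yoshinaga, *The primitive derivation and discrete integrals*, arXiv:2009.13710.

[T] K. Takasaki, *On the structure of solutions to the self-dual Yang–Mills equations*, Proc. Japan Acad. Ser. A 59 (1983); *A new approach to the self-dual Yang–Mills equations*, Comm. Math. Phys. 94 (1984).

[W1] R. S. Ward, *On self-dual gauge fields*, Phys. Lett. A 61 (1977), 81–82.

[W2] R. S. Ward, *Completely solvable gauge field equations in dimension greater than four*, Nucl. Phys. B 236 (1984), 381–396.
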